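# On pseudoconstants in symmetric powers of linear differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kauers, Koutschan and Verron proved that a linear differential operator has a transcendental solution whenever one of its symmetric powers has a *pseudoconstant*, that is, a non-constant element without poles. They asked whether the converse holds.

We show that it fails in every order $r\ge2$. An example of order two is the equation of ${}_2F_1(\frac15,\frac35;\frac25;x)$. No combination of sums, products, derivatives and algebraic substitutions repairs the test.

We then determine exactly when the test succeeds, in terms of a vector bundle attached to the operator. If this bundle is unstable, all symmetric powers beyond an explicit polynomial bound have a pseudoconstant. If it is semistable, pseudoconstants are governed by the invariants of a subgroup of the differential Galois group. It follows that the test is complete for Gauss–Manin connections, and that it succeeds on an irreducible hypergeometric operator exactly when the parameters do not interlace.

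## 1. Introduction

Deciding whether all solutions of a linear differential equation are algebraic is a classical question, known as Fuchs' problem. Schwarz solved it for the Gauss equation, Baldassarri and Dwork for all equations of order two [2], and Singer in any order [17]. Bostan, Salvy and Singer recently showed that the algebraicity of a single D-finite series is decidable as well [4]. The general algorithms are very expensive, so in practice one looks for a short *certificate* of transcendence, such as a logarithm in a local expansion.

Kauers, Koutschan and Verron [11] introduced a certificate that applies when all local expansions are Puiseux series. It rests on the fact that a non-constant algebraic function has a pole. Suppose that an operator $P$ sends every solution of $L$ to a function without poles, and some solution to a non-constant function. Then $L$ has a transcendental solution, and the class of $P$ modulo $L$ is called a *pseudoconstant*. Its existence can be decided by computing an integral basis [11, Algorithm 10].

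Some operators with transcendental solutions have no pseudoconstant. However, a pseudoconstant of any symmetric power $L^{\otimes s}$ is also a certificate for $L$ [11, Theorem 18]. This led to the following question.

> **Question** [11, Question 20]. If $L$ has a transcendental solution, does $L^{\otimes s}$ have a pseudoconstant for some $s$?

The question is recorded as open in [4], where it is pointed out that a positive answer would give a new decision procedure for Fuchs' problem. We answer it negatively, and we characterise the operators for which the answer is yes.

Our geometric tools are classical. Equivariant and parabolic bundles are related to unitary representations by the theorems of Narasimhan and Seshadri [15] and of Mehta and Seshadri [14]. The group of Section 2.5 belongs to the line of work of Nori [16] and of Balaji and Kollár [1]. Harder–Narasimhan filtrations of graded algebras, which we use in Section 5, were studied by Chen [5].

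The paper is organised as follows. Section 2 attaches a bundle and two groups to an operator, and Section 3 states the main results. The counterexamples are in Section 4. Sections 5 and 6 treat unstable and semistable operators respectively. In Section 7 we make the criterion explicit for rigid operators, for Gauss–Manin connections and in order two. Section 8 lists a few questions.

## 2. Preliminaries

Let $K=\mathbb C(x)$ and $D=d/dx$, and let $L\in K[D]$ have order $r$. As in [11], we always assume that $L$ is *locally algebraic*: at each point $\xi\in\mathbb P^1$ it has a basis of Puiseux series solutions in the local parameter $x-\xi$ or $1/x$. Then $L$ is Fuchsian and these series converge. Moreover, all solutions are algebraic if and only if the monodromy group is finite.

### 2.1. Pseudoconstants

Let $M=K[D]/K[D]L$. If $m\in M$ is the class of $P$ and $f$ is a local solution of $L$, we write $m(f)=P\cdot f$. We set
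$$v_\xi(m)=\min_f\ \operatorname{ord}_\xi m(f),$$
where $f$ runs over the solutions at $\xi$.

**Definition 1.** The element $m$ is *completely integral* if $v_\xi(m)\ge0$ for all $\xi\in\mathbb P^1$. It is a *constant* if $m(f)$ is constant for every solution $f$. It is a *pseudoconstant* if it is completely integral and not a constant.

The symmetric power $L^{\otimes s}$ is the monic operator whose solutions are spanned by the products of $s$ solutions of $L$. We say that $L$ is *certifiable* if $L^{\otimes s}$ has a pseudoconstant for some $s\ge1$.

### 2.2. The bundle of an operator

Fix a finite set $S\subset\mathbb P^1$ that contains $\infty$, at least one other point, and every point where $L$ has a non-integer exponent. Let $n=|S|$, let $U=\mathbb P^1\setminus S$, and let $e$ be a common denominator of all exponents.

Let $\pi:Y\to\mathbb P^1$ be the smooth projective curve obtained by adjoining to $K$ the roots $(x-\xi)^{1/e}$, for the finite points $\xi\in S$. This is a Galois cover, with group $\Gamma=(\mathbb Z/e)^{n-1}$. It is unramified over $U$ and has ramification index $e$ over $S$. A *$\Gamma$-bundle* is a holomorphic vector bundle on $Y$ to which the action of $\Gamma$ lifts.

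The solutions of $L$ are locally meromorphic everywhere on $Y$, so they form a local system $V$ on this compact curve. The *bundle of $L$* is
$$E=\mathcal Hom(V,\mathcal O_Y).$$
It is a $\Gamma$-bundle of rank $r$, with an invariant flat connection.

**Lemma 2.** *The map $m\mapsto\big(f\mapsto m(f)\big)$ identifies $M$ with the space of invariant meromorphic sections of $E$. Completely integral elements correspond to holomorphic sections, and constants to flat sections.*

*Proof.* The map is $K$-linear. It is injective because a non-zero operator of order less than $r$ cannot annihilate $r$ independent functions. Both spaces have dimension $r$ over $K$, the second one by Galois descent. The last assertion restates Definition 1. ∎

In the same way, $\Gamma$-stable subbundles of $E$ correspond to $K$-subspaces of $M$.

The same $S$ and $e$ can be used for $L^{\otimes s}$. We write $V_s$ for its local system and $E_s$ for its bundle. Since $V_s$ is a quotient of $\operatorname{Sym}^sV$, the bundle $E_s$ is a flat subbundle of $\operatorname{Sym}^sE$. It may be a proper subbundle, because the solutions of $L$ may satisfy homogeneous polynomial relations.

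More generally, if a $\Gamma$-bundle $B$ carries an invariant flat connection, its flat sections descend to a local system on $U$. We call the resulting representation of $\pi_1(U)$ the *monodromy* of the connection. The local monodromy at $\xi\in S$ is given by the action of the stabiliser of a point $q\in\pi^{-1}(\xi)$ on the fibre $B_q$. Thus *its conjugacy class depends only on $B$, not on the connection*.

### 2.3. Degrees and stability

We normalise the degree of a bundle on $Y$ by dividing the usual degree by $|\Gamma|$. The *slope* is the degree divided by the rank. Flat bundles have degree $0$; for $E$, this is Fuchs' relation. Counting zeros and poles shows that the line subbundle spanned by a non-zero $m\in M$ has degree
$$\deg(Km)=\sum_{\xi\in\mathbb P^1}v_\xi(m).\tag{1}$$

**Definition 3.** The operator $L$ is *unstable* if $E$ has a $\Gamma$-stable subbundle of positive degree. Otherwise it is *semistable*.

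**Example 4.** The operator $(x^2-x)D^2+(\frac{31}{24}x-\frac56)D+\frac1{48}$ of [11, Example 6] has exponents $\{0,\frac16\}$, $\{0,\frac{13}{24}\}$ and $\{\frac18,\frac16\}$ at $0$, $1$ and $\infty$. By (1), the class of $1$ spans a line of degree $\frac18$. Hence this operator is unstable.

The invariant sections of a $\Gamma$-bundle $B$ form a bundle $B_0=(\pi_*B)^\Gamma$ on $\mathbb P^1$, of the same rank as $B$.

**Lemma 5.** *If $B$ has rank $b\ge1$, then $\deg B-\deg B_0$ belongs to $\frac1e\mathbb Z$ and to the interval $[0,nb)$. It is zero if the stabiliser of each point of $Y$ acts trivially on the corresponding fibre.*

*Proof.* The natural map $\pi^*B_0\to B$ is an isomorphism over $U$. Near a point $q$ above $S$, choose a coordinate $t$ and a frame $b_1,\dots,b_b$ on which the stabiliser of $q$ acts by characters. The invariant sections are generated by elements $t^{a_j}b_j$ with $0\le a_j<e$, and all $a_j$ vanish if the action on $B_q$ is trivial. There are $|\Gamma|/e$ points above each $\xi\in S$. Hence each $\xi$ contributes $\sum_ja_j/e<b$ to the difference of degrees. ∎

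### 2.4. Classical facts on bundles

We use the following facts on bundles over a compact Riemann surface. For the first three, see [9, Chapters 1 and 3].

**(F1)** A bundle $B$ of rank $b$ has a canonical filtration by subbundles whose quotients are semistable, with decreasing slopes. This is the Harder–Narasimhan filtration. We list these slopes as $\lambda_1(B)\ge\dots\ge\lambda_b(B)$, repeating each according to the rank of the quotient. Their sum is $\deg B$, and the dual bundle has the opposite slopes. We write $B^{\ge t}$ for the step of the filtration formed by the slopes $\ge t$. Every morphism $B\to B'$ maps $B^{\ge t}$ into $B'^{\ge t}$.

**(F2)** The slopes of $B\otimes B'$ are the sums $\lambda_i(B)+\lambda_j(B')$.

**(F3)** Semistable bundles of degree $0$ form an abelian category, in which every morphism has constant rank. A subbundle of degree $0$ of such a bundle is again semistable.

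**(F4)** A direct sum of stable bundles of degree $0$ has a flat connection that preserves a Hermitian metric [15, 7].

Being canonical, the Harder–Narasimhan filtration of a $\Gamma$-bundle is $\Gamma$-stable. Therefore $L$ is semistable if and only if $E$ is semistable in the usual sense.

### 2.5. The two groups of an operator

Fix a point $p\in Y$ above $U$. Let $G\subset GL(E_p)$ be the Zariski closure of the monodromy group of $E$. This is the differential Galois group of $L$, and it is finite exactly when all solutions are algebraic.

Let $\mathcal T$ be the category of $\Gamma$-bundles that are semistable of degree $0$. By (F2) and (F3), it is abelian and closed under duals and tensor products, and $B\mapsto B_p$ is an exact faithful tensor functor. By Tannaka duality [6, Theorem 2.11], this functor identifies $\mathcal T$ with the category of finite-dimensional representations of an affine group scheme. When $L$ is semistable, we define its *holonomy group* $H$ as the image of this group scheme in $GL(E_p)$. It depends only on the $\Gamma$-bundle $E$, and not on its connection.

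Finally, let $W_s$ be the fibre of $E_s$ at $p$. It is a subspace of $\operatorname{Sym}^sE_p$.

## 3. Summary of the results

We first answer the question.

**Theorem 6.** *For every $r\ge2$ there is an irreducible, locally algebraic operator of order $r$ in $\mathbb Q(x)[D]$ that is not certifiable, although all its non-zero solutions are transcendental. For $r=2$ one can take*
$$25x(x-1)D^2+(45x-10)D+3.\tag{2}$$

The next theorem covers all locally algebraic operators.

**Theorem 7.** *Let $L$ be locally algebraic of order $r$.*

1. *If $L$ is unstable, then $L^{\otimes s}$ has a pseudoconstant for every $s\ge ne(r-1)^2$.*
2. *If $L$ is semistable, then $H\subset G$, and $L^{\otimes s}$ has a pseudoconstant if and only if $W_s$ contains a vector that is fixed by $H$ but not by $G$.*
3. *If $L$ is semistable, $H$ is finite and $G$ is infinite, then $L^{\otimes s}$ has a pseudoconstant for some $s\le|H|$.*

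Since $H\subset G$, an infinite holonomy group forces a transcendental solution. We thus obtain the correct form of the converse.

**Corollary 8.** *The operator $L$ has a transcendental solution if and only if it is certifiable, or it is semistable with an infinite holonomy group.*

Table 1 shows what this gives for the classes studied in Section 7.

| Class of operators | Certifiable if and only if | A power that suffices |
|---|---|---|
| rigid | the monodromy group is unbounded | $ne(r-1)^2$ |
| irreducible hypergeometric | the parameters do not interlace | $3e(r-1)^2$ |
| Gauss–Manin | some solution is transcendental | $ne(r-1)^2$ |
| order two, with $G\supset SL_2$ | $L$ is unstable, or $H\not\supset SL_2$ | $12e$ |

*Table 1. Certifiability for four classes of locally algebraic operators.*

## 4. Operators with bounded monodromy

### 4.1. The maximum principle

Recall that a subgroup of $GL_r(\mathbb C)$ is bounded if and only if it preserves a positive definite Hermitian form.

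**Lemma 9.** *Let $B$ be a bundle on $Y$ with a flat connection that preserves a Hermitian metric. Then every holomorphic section of $B$ is flat.*

*Proof.* Let $\sigma_1,\dots,\sigma_b$ be the coordinates of a holomorphic section $\sigma$ in a local flat orthonormal frame. The function $\|\sigma\|^2=\sum|\sigma_i|^2$ is defined on all of $Y$. In a local coordinate, its Laplacian is $4\sum|\sigma_i'|^2\ge0$. Since $Y$ is compact, the function is constant, and so every $\sigma_i'$ vanishes. ∎

**Proposition 10.** *An operator with bounded monodromy is not certifiable.*

*Proof.* Each $E_s$ is a flat subbundle of $\operatorname{Sym}^sE$, and thus has a flat Hermitian metric. Apply Lemmas 2 and 9. ∎

It remains to find operators whose monodromy group is bounded but infinite.

### 4.2. Hypergeometric counterexamples

Take $\alpha,\beta\in\mathbb Q^r$ with $\alpha_i-\beta_j\notin\mathbb Z$ for all $i$ and $j$, and consider
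$$L_{\alpha,\beta}=\prod_{j=1}^r(xD+\beta_j-1)-x\prod_{j=1}^r(xD+\alpha_j).$$
This operator is Fuchsian, with singular points $0$, $1$ and $\infty$. Its monodromy is irreducible, and the eigenvalues of its local monodromies are roots of unity. We say that $\alpha$ and $\beta$ *interlace* if the points $\exp(2\pi i\alpha_j)$ and $\exp(2\pi i\beta_j)$ alternate on the unit circle. Beukers and Heckman [3, Section 4] proved the following.

- The monodromy group is bounded if and only if $\alpha$ and $\beta$ interlace.
- It is finite if and only if $\ell\alpha$ and $\ell\beta$ interlace for every $\ell$ prime to the common denominator of the parameters.

*Proof of Theorem 6.* Let $q\ge2r+1$ be odd, and set
$$\alpha_j=\frac{2j-1}q\quad(1\le j\le r),\qquad \beta_1=1,\qquad \beta_j=\frac{2j-2}q\quad(2\le j\le r).$$
These parameters interlace, so the monodromy is bounded. Each local monodromy is then diagonalisable, hence of finite order, so $L_{\alpha,\beta}$ is locally algebraic. By Proposition 10, it is not certifiable.

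Now take $\ell=(q+1)/2$. Modulo $1$, the numbers $\ell\beta_j$ are $0,\frac1q,\dots,\frac{r-1}q$. No $\ell\alpha_i$ lies strictly between $0$ and $\frac1q$, so $\ell\alpha$ and $\ell\beta$ do not interlace. The monodromy group is therefore infinite. The algebraic solutions form a proper invariant subspace, which is zero by irreducibility.

For $r=2$ and $q=5$ we obtain the Gauss equation with parameters $(\frac15,\frac35;\frac25)$, which is (2). ∎

### 4.3. Other transformations do not help

One could hope to replace symmetric powers by other transformations that preserve algebraicity. The usual ones all fail on the operators above.

**Proposition 11.** *Let $L$ have bounded monodromy. Let $L'$ be a locally algebraic operator whose solutions can be obtained from algebraic functions and from solutions of $L$ by sums, products, derivatives, and substitutions $g\mapsto g\circ\varphi$ with $\varphi$ algebraic and non-constant. Then $L'$ is not certifiable.*

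*Proof.* Call a germ *bounded* if it can be continued along all paths that avoid some finite set, and if its continuations along closed paths form a bounded subset of a finite-dimensional space. Algebraic functions and solutions of $L$ are bounded. Sums, products and derivatives of bounded germs are bounded.

Consider $g\circ\varphi$ near a generic point $x_0$. Along a closed path, $\varphi$ turns into one of its finitely many branches $\varphi_j$, while $g$ is continued from $\varphi(x_0)$ to $\varphi_j(x_0)$. Up to homotopy, the latter path is a closed path followed by a fixed path that depends only on $j$. Hence $g\circ\varphi$ is bounded if $g$ is.

Thus $L'$ has bounded monodromy, and Proposition 10 applies. ∎

## 5. Unstable operators

We now prove the first part of Theorem 7. The difficulty is that a subbundle of $\operatorname{Sym}^sE$ of large slope need not meet $E_s$. We avoid it by working with the dual bundles, which form an algebra.

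### 5.1. The algebra of solutions

Let $A_s=V_s\otimes\mathcal O_Y$ be the dual of $E_s$, with $A_0=\mathcal O_Y$. It has degree $0$. Let $h(s)$ be its rank.

Multiplying solutions gives morphisms $A_s\otimes A_{s'}\to A_{s+s'}$. Each fibre of $\bigoplus_sA_s$ is a commutative graded algebra, generated by $r$ elements of degree $1$. Its homogeneous elements are germs of meromorphic functions, so a product of non-zero homogeneous elements is non-zero.

We need a standard inequality for the Hilbert function of such an algebra.

**Lemma 12.** *For $s\ge1$ we have $h(s)-h(s-1)\le\frac{r-1}s\,h(s-1)$.*

*Proof.* Write the algebra as $\mathbb C[z_1,\dots,z_r]/I$ and choose a monomial order. Then $h(s)$ counts the monomials of degree $s$ outside the initial ideal of $I$, and every divisor of such a monomial is again outside this ideal.

Consider the pairs $(u,z_iu)$ of such monomials, of degrees $s-1$ and $s$. Weight each pair by the exponent of $z_i$ in $z_iu$. Each monomial of degree $s$ receives total weight $s$. Each monomial of degree $s-1$ receives total weight at most $s-1+r$. Hence $s\,h(s)\le(s+r-1)\,h(s-1)$. ∎

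### 5.2. Construction of the pseudoconstant

*Proof of Theorem 7(1).* Since $E$ is unstable, so is its dual $A_1$. Let $F$ be the first step of the Harder–Narasimhan filtration of $A_1$, and let $\mu>0$ be its slope. The rank of $F$ is at most $r-1$, and its degree lies in $\frac1e\mathbb Z$ by Lemma 5. Hence
$$\mu\ge\frac1{e(r-1)}.\tag{3}$$

Let $t$ be a real number. By (F1) and (F2), multiplication maps $F\otimes A_{s-1}^{\ge t}$ into $A_s^{\ge t+\mu}$. On a fibre, multiplication by a non-zero element of $F$ is injective. Therefore the rank of $A_s^{\ge t+\mu}$ is at least that of $A_{s-1}^{\ge t}$. As this holds for all $t$,
$$\lambda_i(A_s)\ge\lambda_i(A_{s-1})+\mu\qquad\text{for }1\le i\le h(s-1).$$

The slopes of $A_{s-1}$ add up to $0$. So the first $h(s-1)$ slopes of $A_s$ add up to at least $\mu\,h(s-1)$. The slopes of $A_s$ also add up to $0$. Hence $h(s)>h(s-1)$, and the remaining $h(s)-h(s-1)$ slopes add up to at most $-\mu\,h(s-1)$. By Lemma 12, the smallest of them is at most $-s\mu/(r-1)$. Passing to the dual and using (3), we find
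$$\lambda_1(E_s)\ge\frac{s}{e(r-1)^2}.$$

Assume now that $s\ge ne(r-1)^2$. Let $B$ be the first step of the Harder–Narasimhan filtration of $E_s$. Its slope is at least $n$, so $\deg B_0>0$ by Lemma 5. Bundles on $\mathbb P^1$ are sums of line bundles, so $B_0$ has a summand $\mathcal O(a)$ with $a\ge1$. This summand has a non-zero section that vanishes at a point of $U$.

We obtain a non-zero invariant holomorphic section of $E_s$ that has a zero. Such a section is not flat. By Lemma 2, it is a pseudoconstant of $L^{\otimes s}$. ∎

**Example 13.** The bound must grow linearly with $e$. For $e\ge7$, consider the Riemann equation with exponents
$$\{\tfrac2e,\tfrac4e\}\text{ at }0,\qquad\{0,\tfrac1e\}\text{ at }1,\qquad\{-\tfrac1e,1-\tfrac6e\}\text{ at }\infty.$$
By (1), the class of $1$ spans a line of degree $1/e$. So $L$ is unstable, with $\lambda_1(E)=1/e$, and (F2) gives $\lambda_1(E_s)\le s/e$.

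Let $s<e/4$. Modulo $1$, all exponents of $L^{\otimes s}$ at $0$ lie in $[2s/e,4s/e]\subset(0,1)$. A non-zero completely integral element $m$ would then satisfy $v_0(m)\ge2s/e$, and would span a line of degree at least $2s/e$. This is impossible. Hence $L^{\otimes s}$ has no pseudoconstant for $s<e/4$.

## 6. Semistable operators

### 6.1. The criterion

*Proof of Theorem 7(2).* By Chevalley's theorem, $G$ is the stabiliser of a line in some direct sum of tensor products of copies of $E_p$ and its dual. This line is invariant under the monodromy. It is therefore the fibre of a flat $\Gamma$-stable line subbundle of the corresponding object of $\mathcal T$. This subbundle has degree $0$, so it belongs to $\mathcal T$, and $H$ stabilises its fibre. Thus $H\subset G$.

Likewise, $E_s$ is a subobject of $\operatorname{Sym}^sE$ in $\mathcal T$. Its invariant holomorphic sections are the morphisms $\mathcal O_Y\to E_s$ of $\mathcal T$, so evaluation at $p$ identifies them with the vectors of $W_s$ fixed by $H$. Among them, the flat sections correspond to the vectors fixed by $G$. We conclude with Lemma 2. ∎

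### 6.2. Finite holonomy

*Proof of Theorem 7(3).* Assume that $H$ is finite and that $L^{\otimes s}$ has no pseudoconstant for $1\le s\le|H|$. We show that $G$ is finite.

The space $E_p$ is dual to the space $V_p$ of solutions near $p$. Let $v\in E_p$ be the evaluation at a point close to $p$ where no solution has a pole. Evaluation is multiplicative, so $v^s\in W_s$ for all $s$. The vector
$$\sum_{h\in H}(hv)^s\in W_s$$
is fixed by $H$. For $s\le|H|$, it is then fixed by $G$, by Theorem 7(2).

Take $g\in G$ and $f\in V_p$. The two families of numbers $\langle hv,f\rangle$ and $\langle ghv,f\rangle$, indexed by $h\in H$, have the same first $|H|$ power sums. Hence
$$\prod_{h\in H}\big(T-\langle hv,f\rangle\big)=\prod_{h\in H}\big(T-\langle ghv,f\rangle\big).$$
This is an identity of polynomials in $T$ and $f$. By unique factorisation, $gv\in Hv$. So $v$ has a finite orbit under $G$. Such evaluations $v$ span $E_p$, and therefore $G$ is finite. ∎

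### 6.3. A unitary connection

The applications rely on the following equivariant form of (F4), which is a version of the Mehta–Seshadri theorem [14]. We include the short deduction.

**Lemma 14.** *Every simple object $B$ of $\mathcal T$ has an invariant flat connection with bounded monodromy.*

*Proof.* The sum of all stable subbundles of $B$ of degree $0$ is a non-zero $\Gamma$-stable subobject, so it equals $B$. Hence $B$ is a direct sum of stable bundles. By (F4), it has a flat connection $\nabla$ that preserves a metric.

This connection is unique. Indeed, if $\nabla'$ is another one, the identity is a holomorphic section of $\mathcal Hom((B,\nabla),(B,\nabla'))$, and it is flat by Lemma 9. It follows that $\nabla$ is $\Gamma$-invariant. Its monodromy is bounded on the finite-index subgroup $\pi_1(\pi^{-1}U)$, and hence on $\pi_1(U)$. ∎

## 7. Three classes of operators

### 7.1. Rigid operators

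Following Katz [10], we call $L$ *rigid* if every representation of $\pi_1(U)$ whose local monodromies are conjugate to those of $L$ is isomorphic to the monodromy of $L$.

**Proposition 15.** *A rigid operator is certifiable if and only if its monodromy group is unbounded. In this case it is unstable.*

*Proof.* By Proposition 10 and Theorem 7(1), it suffices to show that a semistable rigid operator has bounded monodromy.

Let $E'$ be the direct sum of the simple factors of a Jordan–Hölder series of $E$ in $\mathcal T$. By Lemma 14, it has an invariant flat connection with bounded monodromy. The stabiliser of a point $q\in Y$ is finite, and it acts on $E_q$ and $E'_q$ with the same characters. So the two connections have conjugate local monodromies. By rigidity, their monodromy representations are isomorphic. ∎

The operators $L_{\alpha,\beta}$ are rigid by Levelt's theorem [3, Theorem 3.5]. The criterion of Beukers and Heckman now gives the following.

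**Corollary 16.** *Assume that $L_{\alpha,\beta}$ is locally algebraic. It is certifiable if and only if $\alpha$ and $\beta$ do not interlace. In this case $L_{\alpha,\beta}^{\otimes s}$ has a pseudoconstant for all $s\ge3e(r-1)^2$.*

### 7.2. Gauss–Manin connections

**Proposition 17.** *Assume that, on a non-empty Zariski open subset of $\mathbb P^1$, the monodromy of $L$ underlies a polarisable variation of integral Hodge structures. This holds if $M$ is the Gauss–Manin connection on the full $k$-th cohomology of a smooth projective family. If $L$ has a transcendental solution, then $L$ is unstable, and hence certifiable.*

*Proof.* We use two results of Griffiths [8, Sections 7 and 9].

- A polarised variation of Hodge structures on a punctured disc with trivial monodromy extends across the puncture.
- On a compact curve, the Hodge bundles $F^j$ satisfy $\sum_j\deg F^j\ge0$, with equality only if all of them are flat.

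By the first result, $E$ carries a variation of Hodge structures on all of $Y$. Suppose that $L$ is semistable. Then $\deg F^j\le0$ for all $j$, so each $F^j$ is flat by the second result. The group $\pi_1(Y)$ therefore preserves the Hodge decomposition, and with it a positive definite form. It also preserves a lattice, so its image is finite. This image has finite index in the monodromy group of $L$. Hence all solutions are algebraic. ∎

The integral structure matters. By Euler's integral formula, the counterexample (2) is a factor of the Gauss–Manin connection of a family of curves.

### 7.3. Operators of order two

Let $r=2$. The ratio of two independent solutions is not constant, so $E_s=\operatorname{Sym}^sE$ for all $s$.

We use the classification of the proper algebraic subgroups of $PGL_2(\mathbb C)$, as in [12]. Such a subgroup fixes a point of the projective line, or preserves a pair of points, or is isomorphic to $A_4$, $S_4$ or $A_5$. In all cases it preserves a set of $d$ points, for some $d\in\{1,2,4,6,12\}$.

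**Proposition 18.** *For $r=2$, the following conditions are equivalent:*

1. *some $L^{\otimes s}$ with $s\ge1$ has a non-zero completely integral element;*
2. *$L^{\otimes12e}$ has a non-zero completely integral element;*
3. *$L$ is unstable, or it is semistable and $H$ does not contain $SL_2$.*

*If $G\supset SL_2$, they hold if and only if $L$ is certifiable.*

*Proof.* Clearly (2) implies (1). The group $SL_2$ fixes no non-zero vector of $\operatorname{Sym}^sE_p$ for $s\ge1$. This shows that (1) implies (3), by the description of the holomorphic sections in Section 6.1. It also proves the last assertion, since there is no non-zero constant when $G\supset SL_2$.

Assume (3). We claim that, for some $d$ dividing $12$, the bundle $\operatorname{Sym}^dE$ has a $\Gamma$-stable line subbundle $N$ of non-negative degree. If $L$ is unstable, this holds with $d=1$. Otherwise the image of $H$ in $PGL_2$ is a proper subgroup. So $H$ stabilises the line spanned by a binary form whose degree $d$ divides $12$, and this line is the fibre of a subobject $N$ in $\mathcal T$.

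The stabilisers act trivially on the fibres of $N^{\otimes12e/d}$. By Lemma 5, this bundle descends to a line bundle of non-negative degree on $\mathbb P^1$. It thus has a non-zero invariant section. Since it embeds in $\operatorname{Sym}^{12e}E$, condition (2) holds. ∎

When the exponent differences are smaller than $1$, stability can be read off from the exponents. This yields whole families of counterexamples. The inequalities (4) below are those found by Troyanov [18] and by Luo and Tian [13] for spherical metrics with conical points.

**Proposition 19.** *Let $L$ have order two and exactly $k\ge3$ singular points $\xi_1,\dots,\xi_k$. Assume that the exponents at $\xi_i$ are rational numbers $a_i$ and $b_i=a_i+1-\kappa_i$, with $0<\kappa_i<1$. Set $\kappa=\sum\kappa_i$.*

1. *If $\kappa>2$ or $\kappa<2\max\kappa_i$, then $L$ is unstable.*
2. *Assume that*
$$2\max\kappa_i<\kappa<2,\tag{4}$$
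*that at most one $\kappa_i$ equals $\frac12$, and that some $\kappa_i$ has denominator at least $6$. Then $G\supset SL_2$ and $L$ is not certifiable, whatever the singular points and the accessory parameters.*

*Proof.* Fuchs' relation reads $\sum(a_i+b_i-1)=-2$, that is, $\sum a_i=\kappa/2-1$. By (1), this is the degree of the line spanned by the class of $1$. So $L$ is unstable if $\kappa>2$. From now on we assume that $\kappa<2$.

Every other line of $M$ is spanned by the class $m$ of $D-u$, for some $u\in K$. Put $\omega=u\,dx$, so that $m(f)\,dx=df-f\omega$. Let $w_\xi$ be the minimum over all solutions $f$ of the order of this form at $\xi$. Since $dx$ has a double pole and no zero, (1) gives $\deg(Km)=2+\sum_\xi w_\xi$. The local expansions give the following values.

- At an ordinary point, $w_\xi=0$ if $\omega$ is regular there, and $w_\xi\le-1$ otherwise.
- At $\xi_i$, if $\omega$ has at most a simple pole with residue $a_i$, then $w_{\xi_i}=b_i-1$. We then call $i$ *matched*.
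- If $i$ is not matched, then $w_{\xi_i}\le a_i-1$, with equality when $\omega$ has at most a simple pole.

Let $\nu$ be the number of ordinary points where $\omega$ has a pole. We obtain
$$\deg(Km)\le1-\frac\kappa2-\nu-\sum_{i\text{ not matched}}(1-\kappa_i).\tag{5}$$

As $\sum a_i\ne0$, the residue theorem shows that either $\nu\ge1$ or some index $j$ is not matched. The right-hand side of (5) is at most $-\kappa/2$ in the first case, and at most $\kappa_j-\kappa/2$ in the second. The value $\kappa_j-\kappa/2$ is attained by the form that has at most simple poles at the $\xi_i$, no other pole, and residue $a_i$ for all $i\ne j$. This proves the first assertion.

Under (4), all lines of $M$ have negative degree, so $E$ is a simple object of $\mathcal T$. Let $\rho$ be the monodromy of the connection given by Lemma 14. It is irreducible, since an invariant line would give a line of $M$ of degree $0$. Its image in $PGL_2$ is generated by elements $g_1,\dots,g_k$ with product $1$, and the order of $g_i$ is the denominator of $\kappa_i$.

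One of these orders is at least $6$, which excludes $A_4$, $S_4$ and $A_5$. Suppose that the image preserves a pair of points. By irreducibility some $g_i$ exchanges them, and then at least two of the $g_i$ do, because the product is $1$. These elements have order $2$, contrary to our assumption. Hence the image is Zariski dense in $PGL_2$.

Consequently $\rho$ fixes no non-zero vector of $\operatorname{Sym}^sE_p$ for $s\ge1$. By Lemma 9, the bundle $E_s$ has no non-zero invariant holomorphic section, so $L$ is not certifiable. Proposition 18 then gives $H\supset SL_2$, and thus $G\supset SL_2$. ∎

**Example 20.** For all $a\in\mathbb C\setminus\{0,1\}$ and all $c\in\mathbb C$, the Heun operator
$$D^2+\frac16\Big(\frac1x+\frac1{x-1}+\frac1{x-a}\Big)D-\frac{x+c}{9x(x-1)(x-a)}$$
has exponents $\{0,\frac56\}$ at $0$, $1$ and $a$, and $\{-\frac23,\frac16\}$ at $\infty$. Here all four $\kappa_i$ equal $\frac16$. Thus no operator of this two-parameter family has a non-zero algebraic solution, and none is certifiable.

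## 8. Final comments and questions

The search for pseudoconstants in symmetric powers does not solve Fuchs' problem. By Corollary 8, it misses only operators whose bundle is semistable with infinite holonomy. For those, the bundle alone already forces transcendence. Several points remain open.

- **Deciding certifiability.** In order two with $G\supset SL_2$, Proposition 18 reduces the question to one run of [11, Algorithm 10]. In higher order, our criterion for semistable operators involves all $s$. Can one compute from $L$ a value of $s$ beyond which the search is useless?
- **The bound.** Example 13 shows that the factor $e$ in Theorem 7(1) is necessary. Can the factor $n(r-1)^2$ be reduced?
- **Conjugate operators.** For hypergeometric operators, the test becomes complete if it is also applied to the parameters $\ell\alpha$ and $\ell\beta$, as Corollary 16 shows. Can one compute, for other operators of geometric origin, operators with Galois conjugate monodromy that play the same role?
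- **A second certificate.** Is there a witness of infinite holonomy that is as easy to check as a pseudoconstant? By Corollary 8, it would complete the test.
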